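\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\avg}[1]{\langle #1 \rangle}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}

\begin{document}
\title[Optimal rate for absence of RSB]{The optimal rate for absence of replica symmetry breaking in the random field Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the random field Ising model on a box of $N$ sites, overlaps away from the replica symmetric value are shown to have Gibbs weight exponentially small in $\sqrt N$. This holds in every dimension, at every temperature and for all but countably many field strengths, and the scale $\sqrt N$ is attained precisely when there is long-range order. For weak fields no field strength is exceptional, and the leading correction to the overlap distribution in the ordered phase is identified.
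\end{abstract}

\maketitle

\section{Introduction}
Fix $d\ge 1$, and write $V_n:=\{1,\ldots,n\}^d$ and $N:=n^d$. Attach to the sites of $\zz^d$ independent standard Gaussian variables $g_x$, the {\it disorder}. At inverse temperature $\beta>0$ and field strength $h>0$, the Gibbs measure of the random field Ising model (RFIM) with free boundary condition gives $\sigma\in\{-1,1\}^{V_n}$ a mass proportional to
\[
\exp\biggl(\beta\sum_{\langle xy\rangle}\sigma_x\sigma_y+h\sum_x g_x\sigma_x\biggr),
\]
the first sum running over the edges of $V_n$. We write $\avg{\cdot}$ for the average over independent samples $\sigma^1,\sigma^2,\ldots$ from this measure, called {\it replicas}. The symbols $\pp$ and $\ee$ refer to the disorder.

Imry and Ma \cite{im} predicted that a weak random field destroys ferromagnetic order exactly when $d\le 2$. This was confirmed by Bricmont and Kupiainen \cite{bk} and by Aizenman and Wehr \cite{aw}. For $d\ge 3$, let $\beta_c$ be the critical point of the model without field. Ding, Liu and Xia \cite{dlx} proved that order survives a weak field at every $\beta>\beta_c$. For $\beta\le\beta_c$ the Gibbs state is unique, by the inequality of Ding, Song and Sun \cite{dss} combined with \cite{ads}.

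A separate question is whether the RFIM has a spin glass phase. Such a phase would show up as {\it replica symmetry breaking}, that is, as a nondegenerate limit law for the {\it overlap}
\[
R_{1,2}:=\frac1N\sum_x\sigma^1_x\sigma^2_x .
\]
Following the physics paper \cite{krz}, Chatterjee \cite{ch15} proved that $R_{1,2}$ converges in $L^2$ to a constant whenever $(\beta,h)\notin A$. Here $A$ is the set of points where the limiting free energy is not differentiable in $h$; for each $\beta$ it contains at most countably many $h$. Later papers treat other disorder distributions and other models \cite{rv, iu, bcm, is}, often with the help of an auxiliary field. Replica symmetry does break when $h$ is of order $N^{-1/2}$ \cite{ch23}.

The theorem of \cite{ch15} comes without a rate. The closest quantitative result that we know of is the bound $\ee(\avg{R_{1,2}^2}-\avg{R_{1,2}}^2)\le C/\sqrt N$ of \cite[Lemma 2.6]{ch15}, which was slightly improved by Chen and Panchenko \cite{cp}. It gives a polynomially small Gibbs weight to overlaps far from the random value $\avg{R_{1,2}}$. This paper determines the true size of the weight.

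Let $m_x^+$ and $m_x^-$ be the means of $\sigma_x$ in the infinite volume plus and minus states of the RFIM, and let $M:=\sum_x\sigma_x$. Put
\[
m_*:=\ee(m_0^+),\quad q:=\ee((m_0^+)^2),\quad q_0:=\ee(m_0^+m_0^-),\quad \lambda_n:=N^{-2}\,\ee\avg{M^2},
\]
and
\[
W_n(\ep):=\avg{\one\{|R_{1,2}-q|>\ep\}}.
\]

\begin{thm}\label{main}
Let $(\beta,h)\notin A$ and $\ep>0$. There is a constant $C$ such that for all $n$ and all $t\ge1$,
\begin{equation}\label{rate}
\pp(W_n(\ep)\ge e^{-t})\le \frac{Ct}{\sqrt N}.
\end{equation}
If $\liminf\lambda_n>0$ and $\ep$ is small enough, then $N^{-1/2}\log(1/W_n(\ep))$ is tight in $(0,\infty)$. If $\lambda_n\to0$, it tends to infinity in probability.
\end{thm}

A variance bound of order $N^{-1/2}$ would give $e^t$ on the right side of \eqref{rate}, in place of $t$. Integrating \eqref{rate} gives $\ee W_n(\ep)\le C/\sqrt N$, which contains the theorem of \cite{ch15}. For $d\ge3$, the choice $t=\log n$ and the Borel--Cantelli lemma show that $\avg{(R_{1,2}-q)^2}\to0$ almost surely.

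The next theorem shows that the dependence on both $t$ and $N$ in \eqref{rate} is optimal. It also says that the averaged overlap distribution has a second peak, located at $q_0$, and gives its mass. Let $\Delta(g):=m_0^+-m_0^-$, and let $g^\theta:=\theta g+\sqrt{1-\theta^2}\,g'$, where $g'$ is an independent copy of $g$. Define $v\ge 0$ by
\[
v^2:=h^2\int_0^1\ee(\Delta(g)\Delta(g^\theta))\,d\theta .
\]

\begin{thm}\label{exact}
Let $d\ge3$ and $\beta>\beta_c$. There is $h_0>0$ such that for every $h\in(0,h_0]$, the bound \eqref{rate} holds, $q_0<q$, $v>0$, and the following statements are true for $0<\ep<q-q_0$.
\begin{enumerate}[\upshape (a)]
\item $N^{-1/2}\log(1/W_n(\ep))$ converges in law to $v|Z|$, where $Z$ is standard Gaussian.
\item If $t_n\to\infty$ and $t_n=o(\sqrt N)$, then $\pp(W_n(\ep)\ge e^{-t_n})\sim\sqrt{2/\pi}\;t_n/(v\sqrt N)$.
\item For every continuous function $\varphi$ that vanishes in a neighborhood of $q$,
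\[
\lim_{n\to\infty}\sqrt N\,\ee\avg{\varphi(R_{1,2})}=\sqrt{\frac2\pi}\,\frac{\varphi(q_0)}{v}.
\]
\end{enumerate}
\end{thm}

The last theorem collects versions that have no exceptional set. Two of them allow non-Gaussian disorder. Call a nondegenerate law {\it admissible} if it is symmetric and $\ee(e^{yg_0})\le e^{y^2/2}$ for all real $y$. The standard Gaussian law and the uniform law on $\{-1,1\}$ are admissible.

\begin{thm}\label{general}
\begin{enumerate}[\upshape (a)]
\item For Gaussian disorder, all $d$, $\beta$ and $n$, and $0<h_1<h_2$,
\[
\int_{h_1}^{h_2}\ee\avg{(R_{1,2}-\ee\avg{R_{1,2}})^2}\,dh\le\frac{C(h_1,h_2)}{\sqrt N}.
\]
\item For i.i.d.\ disorder with any nondegenerate law, and for all $(\beta,h)$, the bound \eqref{rate} holds with $q$ replaced by $\avg{R_{1,2}}$ in the definition of $W_n(\ep)$.
\item For i.i.d.\ disorder with an admissible law, \eqref{rate} itself holds whenever $m_*=0$, and for all sufficiently small $h$ when $d\ge3$ and $\beta>\beta_c$.
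\end{enumerate}
\end{thm}

The order $N^{-1/2}$ in (a) is optimal, by Theorem \ref{exact}(c) and Fatou's lemma. We do not settle whether the overlap converges to a constant at every $(\beta,h)$. For $d\ge3$ and $\beta>\beta_c$, countably many exceptions with $h>h_0$ remain possible.

Theorem \ref{main} rests on Lemma \ref{chernoff}, which bounds large deviations of the overlap by the response of the free energy to a uniform field. That lemma is in the spirit of Newman's inequality for FKG systems \cite{newman}. The Ghirlanda--Guerra identities are not used. Theorem \ref{exact} makes precise the Imry--Ma picture of two phases whose free energies differ by a Gaussian amount of order $\sqrt N$; see \cite{kulske} for the mean-field model and \cite{ch19} for a related central limit theorem. Its proof borrows the flipping of the disorder from Ding and Zhuang \cite{dz}, the combination of this flip with Pisztora's coarse graining from \cite{dlx}, the multiscale bound from Fisher, Fr\"ohlich and Spencer \cite{ffs}, and the two-replica bonds from Chayes, Machta and Redner \cite{cmr}.

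\section{Proofs}
Unless stated otherwise, the positive constants $c$ and $C$ may depend on $d,\beta,h,\ep$ and the law of the disorder, but not on $n$ or $t$. Put $m_x:=\avg{\sigma_x}$, so that $\avg{R_{1,2}}=m\cdot m/N$. Let $\avg{\cdot}_\mu$ and $F(\mu)$ be the Gibbs average and the logarithm of the partition function when each $hg_x$ is replaced by $hg_x+\mu$. Define
\[
D(\mu):=F(\mu)+F(-\mu)-2F(0)\ge0 .
\]
By the FKG inequality, covariances of spins are nonnegative in any external field. Hence the mean of each spin is increasing in every field. The first lemma is deterministic.

\begin{lmm}\label{chernoff}
For any $\mu\ge0$, any $\ep>0$ and any value of the disorder,
\[
\avg{\one\{|R_{1,2}-\avg{R_{1,2}}|>\ep\}}\le4\exp(D(\mu)-\mu\ep N/2).
\]
\end{lmm}
\begin{proof}
Take $z\in[-1,1]^{V_n}$, and let $\tilde m_x$ be the mean of $\sigma_x$ in the field $hg+\mu z$. Both $\tilde m_x$ and $m_x$ lie between $\avg{\sigma_x}_{-\mu}$ and $\avg{\sigma_x}_\mu$. Therefore
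\[
\frac{d}{d\mu}\log\avg{e^{\mu z\cdot(\sigma-m)}}=z\cdot(\tilde m-m)\le\avg{M}_\mu-\avg{M}_{-\mu}=D'(\mu).
\]
Integrating, and applying Markov's inequality for $z$ and $-z$, we get
\[
\avg{\one\{|z\cdot(\sigma-m)|>\ep N/2\}}\le2\exp(D(\mu)-\mu\ep N/2).
\]
Now $N(R_{1,2}-\avg{R_{1,2}})=\sigma^2\cdot(\sigma^1-m)+m\cdot(\sigma^2-m)$. Apply the last bound to the first term conditionally on $\sigma^2$, and to the second with $z=m$.
\end{proof}

\begin{lmm}\label{susc}
For any nondegenerate law of the disorder there is $C_0\ge1$ such that $\ee F''(\mu)\le C_0N^{3/2}$ for $|\mu|\le1$. In the Gaussian case, $\ee F''(\mu)\le N^{3/2}/h$.
\end{lmm}
\begin{proof}
In the Gaussian case, integration by parts gives
\[
h\,\ee F''(\mu)=\ee\Bigl(\avg{M}_\mu\sum_xg_x\Bigr)\le N^{3/2}.
\]
In general, fix $x$. The conditional Gibbs mean of $M$ given $\sigma_x$ has the form $a+b\sigma_x$, and $\avg{\sigma_x}_\mu=\tanh(hg_x+y)$. Here $a$, $b$ and $y$ do not depend on $g_x$, $|y|\le2d\beta+1$, and $b\ge0$ by FKG. The Gibbs covariance of $M$ and $\sigma_x$ is at most $b$. Let $\zeta_x:=\tanh g_x-\ee\tanh g_x$ and
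\[
\kappa:=\min_{|y|\le2d\beta+1}\cov(\tanh g_0,\tanh(hg_0+y)).
\]
Then $\kappa>0$, because both functions are strictly increasing. Integrating over $g_x$ first gives $\ee(\zeta_x\avg{M}_\mu)\ge\kappa\,\ee b$. Summing over $x$, we obtain $\kappa\,\ee F''(\mu)\le\ee(\avg{M}_\mu\sum_x\zeta_x)\le N^{3/2}$.
\end{proof}

\begin{lmm}\label{quenched}
For any nondegenerate law, any $\ep\in(0,1]$ and any $t\ge1$,
\[
\pp\bigl(\avg{\one\{|R_{1,2}-\avg{R_{1,2}}|>\ep\}}\ge e^{-t}\bigr)\le\frac{64C_0t}{\ep^2\sqrt N}.
\]
\end{lmm}
\begin{proof}
Let $\mu:=8t/(\ep N)$. If $\mu>1$, the right side exceeds $1$. Otherwise Lemma \ref{susc} gives $\ee D(\mu)\le C_0\mu^2N^{3/2}$, so the right side bounds $\pp(D(\mu)>t)$. When $D(\mu)\le t$, Lemma \ref{chernoff} bounds the Gibbs weight by $4e^{-3t}<e^{-t}$.
\end{proof}

It remains to locate $\avg{R_{1,2}}$. We will often use the following standard inequality. If the law is admissible and $Y$ is a function of $k$ of the variables $g_x$ that is $L$-Lipschitz in each of them, then
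\begin{equation}\label{conc}
\pp(|Y-\ee Y|>y)\le2\exp(-y^2/(4kL^2)).
\end{equation}
Indeed, by symmetrization, the conditional moment generating function at $a$ of each martingale increment of $Y$ is at most $\ee\cosh(aL(g_0-g_0'))\le e^{a^2L^2}$.

Let $\psi_n(h):=F(0)/N$ and $p_n(h):=\ee\psi_n(h)$. In the Gaussian case these functions are convex, and $p_n$ converges to a convex function $p$ \cite[Lemmas 2.1 and 2.2]{ch15}. The set $A$ consists of the points where $p'(h)$ does not exist. The next lemma is a second order integration by parts, of the kind used in \cite{ch15,cp}.

\begin{lmm}\label{parts}
For Gaussian disorder, $\psi_n'(h)-h(1-\avg{R_{1,2}})$ has mean zero and variance at most $N^{-1}+hN^{-1/2}$.
\end{lmm}
\begin{proof}
Write $\partial_x=\partial/\partial g_x$. The random variable equals $N^{-1}\sum_x(g_xm_x-\partial_xm_x)$, which has mean zero. Integrating by parts twice,
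\[
\ee\Bigl(\sum_x(g_xm_x-\partial_xm_x)\Bigr)^2=\sum_x\ee(m_x^2)+\sum_{x,y}\ee(\partial_xm_y\,\partial_ym_x).
\]
The number $h^{-1}\partial_xm_y$ is the Gibbs covariance of $\sigma_x$ and $\sigma_y$, and lies in $[0,1]$. So the right side is at most $N+h^2\,\ee F''(0)\le N+hN^{3/2}$.
\end{proof}

\begin{lmm}\label{center}
For Gaussian disorder and $(\beta,h)\notin A$, we have $\pp(|\avg{R_{1,2}}-q|>\ep)\le C/\sqrt N$.
\end{lmm}
\begin{proof}
Choose $\delta\in(0,h)$ so that the difference quotients of $p$ over $[h-\delta,h]$ and $[h,h+\delta]$ are within $\ep$ of $p'(h)$. By \eqref{conc}, with probability at least $1-Ce^{-cN}$, $\psi_n$ is within $\ep\delta$ of $p$ at the three endpoints. Convexity then gives $|\psi_n'(h)-p'(h)|\le3\ep$. As $\ep$ is arbitrary, Lemma \ref{parts} and Chebyshev's inequality prove the claim with $1-p'(h)/h$ in place of $q$.

To identify this constant, impose the plus boundary condition. This changes $p_n$ by $O(1/n)$, so by convexity its derivative at $h$ still tends to $p'(h)$. The derivative is $h(1-\ee\avg{R_{1,2}})$. Under the plus boundary condition $\ee\avg{R_{1,2}}\to q$, because the mean of $\sigma_x$ decreases to $m_x^+$ as the volume grows.
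\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{quenched} and \ref{center}, applied with $\ep/2$, give \eqref{rate}.

Suppose that $\lambda_n\ge2a^2$ for some $a>0$ and all large $n$. Then $\ee\avg{\one\{|M|\ge aN\}}\ge a^2$. Let $Y_\pm:=\log\avg{\one\{\pm M\ge aN\}}$. By symmetry, each of these variables is at least $\log(a^2/4)$ with probability at least $a^2/4$. They are $2h$-Lipschitz in each $g_x$, so \eqref{conc} shows that $Y_\pm/\sqrt N$ is tight.

Let $b^\pm$ be the conditional Gibbs mean of $\sigma$ given $\pm M\ge aN$. By the Cauchy--Schwarz inequality, $(b^+-b^-)\cdot(b^+-b^-)\ge4a^2N$. Hence $|b^i\cdot b^j/N-q|\ge a^2$ for some signs $i,j$. Conditionally on the corresponding events for the two replicas, $|R_{1,2}-q|$ has mean at least $a^2$. Being at most $2$, it exceeds $a^2/2$ with conditional probability at least $a^2/4$. Thus for $\ep\le a^2/2$,
\[
W_n(\ep)\ge\tfrac14a^2\exp(2\min\{Y_+,Y_-\}).
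\]
Together with \eqref{rate}, this proves tightness in $(0,\infty)$.

Suppose instead that $\lambda_n\to0$. Fix $y>0$ and let $\mu:=y/\sqrt N$. A Gaussian change of measure and the Cauchy--Schwarz inequality give $|\ee\avg{M}_{\pm\mu}|\le N\lambda_n^{1/2}e^{y^2/(2h^2)}$. By convexity, $\ee D(\mu)\le\mu\,\ee(\avg{M}_\mu-\avg{M}_{-\mu})=o(\sqrt N)$. Lemmas \ref{chernoff} and \ref{center} now show that $\log(1/W_n(\ep))\ge y\ep\sqrt N/5$ with probability tending to one. Since $y$ is arbitrary, the proof is complete.
\end{proof}

The next lemma supplies Theorem \ref{general}(a).

\begin{lmm}\label{cover}
For Gaussian disorder, $\int_{h_1}^{h_2}\var(\psi_n'(h))\,dh\le C/\sqrt N$, where $C$ depends only on $h_1$ and $h_2$.
\end{lmm}
\begin{proof}
Since $0\le p_n'\le1$, the measure $\rho:=p_n''\,dh$ on $(0,\infty)$ has mass at most $1$. For $h\in[h_1,h_2]$, $0<\delta\le h_1/2$ and $I=[h-\delta,h+\delta]$, convexity gives
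\[
|\psi_n'(h)-p_n'(h)|\le\rho(I)+\frac1\delta\sum_{y\in\{h-\delta,h,h+\delta\}}|\psi_n(y)-p_n(y)|.
\]
Let $\delta(h)$ be the largest such $\delta$ with $\delta\rho(I)\le N^{-1/2}$, and let $I(h)$ be the corresponding interval. By \eqref{conc}, $\var(\psi_n'(h))\le C/(N\delta(h)^2)$. It is enough to integrate this over the set $H$ where $\delta(h)<h_1/2$. On $H$ we have $\delta(h)\rho(I(h))=N^{-1/2}$, and in particular $\delta(h)\ge N^{-1/2}$.

Choose $y_1,y_2,\ldots\in H$ successively. At step $j$, consider the points whose intervals miss $I(y_1),\ldots,I(y_{j-1})$, and pick one at which $\delta$ is at most twice its infimum over these points. The process stops after finitely many steps. For $h\in H$, let $j$ be the first index such that $I(h)$ meets $I(y_j)$. Then $\delta(y_j)\le2\delta(h)$ and $|h-y_j|\le3\delta(h)$. Consequently,
\[
\int_H\frac{dh}{\delta(h)^2}\le\sum_j\int_{-\infty}^\infty\frac{25\,dh}{(\delta(y_j)+|h-y_j|)^2}=50\sqrt N\sum_j\rho(I(y_j))\le50\sqrt N. \qedhere
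\]
\end{proof}

From now on the law of the disorder is admissible. Say that a statement holds {\it for typical disorder} if it fails with probability $O(1/N)$. The next five lemmas establish the following property for weak fields: for every $\ep>0$ there is $c>0$ such that for typical disorder,
\begin{equation}\label{twophase}
\avg{\one\{|M|\le(m_*-\ep)N\}}\le\exp(-cN^{4/7}).
\end{equation}
In these lemmas $d\ge3$, $\beta>\beta_c$ and $n$ is large. Distances and diameters are measured in the sup norm.

Take three independent configurations $\sigma^i$, $i\in\{0,+,-\}$. The law of $\sigma^0$ is the Gibbs measure. The law of $\sigma^\pm$ is the Gibbs measure conditioned on all spins of the inner boundary $\partial V_n$ being $\pm1$. Obtain a bond configuration $\omega^i$ by opening each edge $xy$ with $\sigma^i_x=\sigma^i_y$ independently with probability $1-e^{-2\beta}$. Independently of all this, {\it mark} each edge with probability $1-e^{-4\beta}$. Let $\PP_g$ be the joint law and $\EE_g$ its expectation. Then
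\begin{equation}\label{density}
\frac{d\PP_g}{d\PP_0}=\prod_i\frac{e^{hg\cdot\sigma^i}}{Z^i(g)},\qquad Z^i(g):=\EE_0(e^{hg\cdot\sigma^i}).
\end{equation}
Under $\PP_0$, $\omega^i$ has the FK-Ising law, free for $i=0$ and wired otherwise. We recover $\sigma^i$ from it by placing independent fair {\it coins} at the sites and giving each cluster the value of the coin at its first site in lexicographic order. The exception is that for $i=\pm$, clusters meeting $\partial V_n$ get the spin $\pm1$.

For a pair $(\sigma,\sigma')$, call an edge $xy$ {\it active} if it is marked and $\sigma_x-\sigma'_x=\sigma_y-\sigma'_y\ne0$. The active edges divide the set $\{\sigma\ne\sigma'\}$ into {\it active clusters}. Suppose that $\sigma$ and $\sigma'$ are independent Ising configurations in the same field. Given $\sigma+\sigma'$, the configuration $(\sigma-\sigma')/2$ is an Ising model on $\{\sigma\ne\sigma'\}$ with coupling $2\beta$ and no field, and the active edges are its FK bonds. This gives the {\it swapping property} \cite{cmr}: given $\sigma+\sigma'$ and the active edges, the signs of $\sigma-\sigma'$ on the active clusters that avoid the boundary are independent and uniform.

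We now pass to blocks. Let $r$ be a large integer, and let $\ell=2^J$ satisfy $10r\le n/\ell<20r$. Cut $\{1,\ldots,n\}$ into $\ell$ intervals whose lengths differ by at most one. This divides $V_n$ into {\it cells} $Q_u$, indexed by {\it blocks} $u\in B:=\{1,\ldots,\ell\}^d$. Two blocks are adjacent if they are at distance one. The {\it corner} is the block $(1,\ldots,1)$, and $\partial B$ is the inner boundary of $B$. For $T\subseteq B$, let $T^{(j)}$ be the set of blocks within distance $j$ of $T$, and let $Q(T)$ be the union of the cells of $T$. Let $\hat Q_u$ be the set of sites of $V_n$ within distance $2r$ of $Q_u$.

A bond configuration is {\it regular} at $u$ if its restriction to $\hat Q_u$ has a cluster, the {\it main cluster}, that touches every face of $\hat Q_u$, contains every open path in $\hat Q_u$ of diameter at least $r$, and crosses every cube of side $2r$ in $\hat Q_u$. We need three known facts about the model without field, valid for $d\ge3$ and $\beta>\beta_c$.
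\begin{enumerate}[(F1)]
\item The FK probability of regularity at $u$ tends to one as $r\to\infty$, uniformly in the box $\hat Q_u$ and in the boundary condition on it. This is \cite[Theorem 3.1]{pisztora} combined with \cite{bodineau}.
\item For an edge at the center of a cube of radius $4r$, the wired and free FK probabilities of being open differ by $O(r^{-k})$ for every $k$ \cite[Proposition 1.5]{dgr}.
\item In the infinite volume plus state, the covariance of $\sigma_x$ and $\sigma_y$ is at most $e^{-c|x-y|}$ \cite[Theorem 1.1]{dgr}.
\end{enumerate}

Call $u$ {\it good} if two conditions hold. First, all three $\omega^i$ are regular at $u$; let $s^i_u$ be the spin of the main cluster of $\omega^i$. Second, if $u\notin\partial B$ and $s^0_u=s^j_u$, where $j\in\{+,-\}$, then no active path of $(\sigma^0,\sigma^j)$ joins a site $x\in Q_u$ to a site at distance $r$ from $x$. Let $\cb$ be the set of blocks that are not good.

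\begin{lmm}\label{rare}
Given $\delta>0$, the integer $r$ can be chosen so that for every $T\subseteq B$ the following holds. Under $\PP_0$, conditionally on the bonds and coins not contained in $Q(T^{(1)})$, the probability that $T\subseteq\cb$ is at most $\delta^{|T|}$.
\end{lmm}
\begin{proof}
If $\omega^i$ is regular at $u$, then a site within distance $r$ of $Q_u$ either lies in the main cluster or has its whole $\omega^i$-cluster inside $\hat Q_u$. Let $G_u$ be the event that the first condition fails, or that $u\notin\partial B$ and a forbidden path appears for one of the two pairs when the spins of its main clusters are both reset to $1$ or both reset to $-1$. Then $G_u$ contains $\{u\in\cb\}$, and depends only on the bonds, coins and marks in $\hat Q_u$.

Condition on the bonds, coins and marks not contained in $Q(\{u\}^{(1)})$. By (F1), the first condition fails with probability $o(1)$ as $r\to\infty$. Let $u\notin\partial B$. By (F2) and monotone coupling, the law of each $\omega^i$ in $\hat Q_u$ is within $o(1)$ in total variation of the infinite volume FK law. Under that law $Q_u$ meets an infinite cluster with probability $1-o(1)$, and the main cluster is then part of it. So after resetting to $1$, the spins within distance $r$ of $Q_u$ are within $o(1)$ in total variation of two independent samples from the plus state.

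For two such samples, the swapping property, applied in finite volume before taking the limit, bounds the probability of an active path from $x$ to $y$ by half the covariance of $\sigma_x$ and $\sigma_y$. By (F3), a forbidden path has probability at most $Cr^{2d}e^{-cr}$. Resetting to $-1$ is symmetric. Thus for large $r$, the conditional probability of $G_u$ is at most $\delta^{3^d}$.

Some residue class modulo $3$ contains at least $3^{-d}|T|$ blocks of $T$. The sets $Q(\{u\}^{(1)})$ for these blocks are disjoint, and the lemma follows by successive conditioning.
\end{proof}

A {\it contour} is a connected component of $\cb^{(3)}$. On $\cb$, set $s^0=s^+=1$ and $s^-=-1$. Then $s^\pm=\pm1$ on $\partial B$, since the main cluster of a good block of $\partial B$ touches $\partial V_n$. If $u$ and $u'$ are adjacent and good, then $s^i_u=s^i_{u'}$, since $\hat Q_u\cap\hat Q_{u'}$ contains a cube of side $2r$.

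For every contour $\gamma$ and every $i$, there is a unique function $f=f^i_\gamma:B\to\{-1,1\}$ that equals $1$ at the corner and satisfies, for adjacent $u$ and $u'$,
\[
f_uf_{u'}=\begin{cases}s^i_us^i_{u'}&\text{if $u$ or $u'$ belongs to $\gamma\cap\cb$,}\\ 1&\text{otherwise.}\end{cases}
\]
To see this, note that the cycles of $B$ are generated by triangles, so it suffices to check that the prescribed values have product $1$ around each triangle. If a triangle meets $\gamma\cap\cb$, then it lies in $\gamma$ and all three values are of the form $s^i_us^i_{u'}$. Otherwise all three equal $1$. The definition gives the following properties:
\begin{itemize}
\item $f^i_\gamma s^i$ is constant on $\gamma$, and $f^i_\gamma$ is constant on each component of $B\setminus\gamma$;
\item $s^i\prod_\gamma f^i_\gamma$ is constant on $B$;
\item $f^\pm_\gamma=1$ on $\partial B$.
\end{itemize}

For $T\subseteq B$, let $E_T$ be the event that $T^{(3)}$ is a union of contours and $T=\cb\cap T^{(3)}$. Let $\cf(T)$ be the set of functions $f:B\to\{-1,1\}$ that equal $1$ at the corner and agree on any two adjacent blocks outside $T$. Then $|\cf(T)|\le2^{3^d|T|}$. Regarding any $f:B\to\{-1,1\}$ as a function on $V_n$ that is constant on cells, put
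\[
Y^i_f:=\log Z^i(fg)-\log Z^i(g),\qquad \Xi(T):=6h\sum_{x\in Q(T^{(3)})}|g_x|+\sum_i\max_{f\in\cf(T)}Y^i_f .
\]

\begin{lmm}\label{peierls}
With $\delta$ and $r$ as in Lemma \ref{rare}, $\PP_g(E_T)\le(C\delta)^{|T|}e^{\Xi(T)}$, where $C$ depends only on $d$.
\end{lmm}
\begin{proof}
On $E_T$, the product of the $f^i_\gamma$ over $\gamma\subseteq T^{(3)}$ belongs to $\cf(T)$. Fix $f^0,f^+,f^-\in\cf(T)$, and let $E$ be the part of $E_T$ on which the three products take these values. Let $U:=Q(T^{(1)})$ and $V':=V_n\setminus Q(T^{(3)})$. Let $\eta^i$ be $\omega^i$ with the bonds contained in $U$ removed. We claim that for any spin configurations $\tau^i$ on $V'$,
\begin{equation}\label{flip}
\PP_0(E,\ \sigma^i|_{V'}=\tau^i\ \forall i\mid\eta)\le(8^{7^d}\delta)^{|T|}\,\PP_0(\sigma^i|_{V'}=f^i\tau^i\ \forall i\mid\eta).
\end{equation}

We may assume that the left side is positive. Fix a configuration that contributes to it, and fix $i$. For a contour $\gamma\subseteq T^{(3)}$, let $c_\gamma$ be the constant value of $f^is^i$ on $\gamma$. The function $f^i$ changes only across edges contained in $U$, so $f^i\sigma^i$ is constant on each $\eta^i$-cluster.

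Call an $\eta^i$-cluster {\it long} if it meets both $U$ and $V'$. Suppose that a long cluster meets $U\cap Q(\gamma)$. A path from there to $V'$ enters a cell $Q_u$ with $u\in\gamma$ at distance exactly $3$ from $T$. This block is good, and $\hat Q_u$ is disjoint from $U$. Hence the long cluster contains the main cluster at $u$, and $f^i\sigma^i=c_\gamma$ on it. It also follows that there are at most $7^d|T|$ long clusters.

An $\eta^i$-cluster that misses $V'$ lies in a single $Q(\gamma)$. Define $\tilde\sigma$ to be $c_\gamma$ on such a cluster, and $f^i\sigma^i$ on the clusters that meet $V'$. Then $\tilde\sigma$ is constant on each $\eta^i$-cluster and on each set $U\cap Q(\gamma)$. It is therefore compatible with every choice of the bonds in $U$. For $i=\pm$ it equals $\pm1$ on $\partial V_n$, because $f^\pm=1$ and $s^\pm=\pm1$ on $\partial B$.

Let $k_i$ be the number of $\eta^i$-clusters that meet $V'$ and miss $U$, and also miss $\partial V_n$ if $i=\pm$. By the preceding paragraph, whatever the bonds in $U$, the event $\sigma^i|_{V'}=f^i\tau^i$ has conditional probability at least $2^{-k_i-7^d|T|}$. On the other hand, the spins of these $k_i$ clusters are given by coins outside $U$. By Lemma \ref{rare}, the left side of \eqref{flip} is thus at most $2^{-k_0-k_+-k_-}\delta^{|T|}$. This proves \eqref{flip}.

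Multiply \eqref{flip} by $\exp(h\sum_i\sum_{x\in V'}g_x\tau^i_x)$, sum over the $\tau^i$ and average over $\eta$. Restoring the sites outside $V'$ costs a factor of at most $\exp(3h\sum_{x\notin V'}|g_x|)$ on each side. By \eqref{density},
\[
\PP_g(E)\le(8^{7^d}\delta)^{|T|}\exp\Bigl(6h\sum_{x\notin V'}|g_x|\Bigr)\prod_i\frac{Z^i(f^ig)}{Z^i(g)}.
\]
Summing over $f^0,f^+,f^-$ finishes the proof.
\end{proof}

Call $T$ {\it $k$-short} if $T^{(3)}$ is covered by a walk in $B$ that starts at the corner and has $k$ steps. The next lemma adapts the argument of \cite{ffs}.

\begin{lmm}\label{chain}
There is $C_1$, depending only on $d$ and $r$, such that with probability tending to one, $\Xi(T)\le C_1hk$ for all $k\ge\ell^{4d/7}$ and all $k$-short $T$.
\end{lmm}
\begin{proof}
Constants in this proof depend only on $d$ and $r$. There are at most $3^{dk}$ walks, the cells of each contain at most $Ck$ sites, and $\ee(e^{|g_0|})\le4$. Markov's inequality and a union bound take care of the first term of $\Xi(T)$.

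Fix $i$ and drop it from the notation. Suppose that $f$ and $f'$ differ on at most $a$ blocks. Given the disorder outside the cells where they differ, $Y_f-Y_{f'}$ has mean zero by symmetry, and it is $2h$-Lipschitz in each remaining variable. By \eqref{conc},
\begin{equation}\label{incr}
\pp(Y_f-Y_{f'}>hy)\le2e^{-cy^2/a}.
\end{equation}

Let $T$ be $k$-short and $f\in\cf(T)$. Then $f$ has at most $Ck$ sign changes, meaning adjacent pairs on which it differs, and each of them contains a block of $T$. For $0\le j\le J$, let $f_j$ equal the majority value of $f$ on each dyadic cube of side $2^j$, with ties resolved as $1$. Thus $f_0=f$ and $f_J$ is constant. In one such cube, or in the union of two that share a face, the isoperimetric inequality bounds the number of blocks with the minority sign by $C2^j$ times the number of sign changes inside. This has two consequences. First, $f_j$ differs from $f$, and hence from $f_{j+1}$, on at most $C2^jk$ blocks. Second, if $f_j$ takes different values on two cubes that share a face, then their union contains at least $c2^{j(d-1)}$ sign changes. Since $d\ge3$, there are at most $C4^{-j}k$ such pairs of cubes, and the walk visits each of them.

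Record one visited block from each pair, in the order of the walk, together with the direction of the other cube of the pair. The record determines $f_j$ up to sign. The number of sequences of $b$ blocks whose successive distances, starting from the corner, add up to at most $k$ is at most
\[
e^{4^{-j}k}\Bigl(\sum_{z\in\zz^d}e^{-4^{-j}|z|}\Bigr)^b\le e^{4^{-j}k}(C4^j)^{db}.
\]
So as $T$ and $f$ vary, the pair $(f_j,f_{j+1})$ takes at most $C\exp(C(j+1)4^{-j}k)$ values. By \eqref{incr}, if $C'$ is large, the probability that $Y_{f_j}-Y_{f_{j+1}}>C'2^{-j/8}hk$ for one of these values is at most
\[
C\exp\bigl(C(j+1)4^{-j}k-cC'^2\,2^{-5j/4}k\bigr)\le C\exp(-\ell^{-5/4}k).
\]
The sum of these bounds over $j<J$ and $k\ge\ell^{4d/7}\ge\ell^{12/7}$ tends to zero. Finally, $Y_{f_J}$ is $0$ or $Y_{-1}$, and $\pp(Y_{-1}>h\ell^{4d/7})\to0$ by \eqref{incr}. Adding the increments proves the lemma.
\end{proof}

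\begin{lmm}\label{few}
There are $r$ and $h_0>0$ such that for $h\le h_0$, with probability tending to one, the following event has $\PP_g$-probability at least $1-\exp(-cN^{4/7})$: for every integer $S\ge1$, fewer than $\ell^dS^{-7/4}$ contours have $S$ or more blocks.
\end{lmm}
\begin{proof}
Suppose that there are $a\ge\ell^dS^{-7/4}$ such contours. Let $\Gamma$ be their union and $T:=\Gamma\cap\cb$. Then $E_T$ occurs, and
\[
7^d|T|\ge|\Gamma|\ge aS\ge\max\{S,\ell^dS^{-3/4}\}\ge\ell^{4d/7}.
\]
The blocks congruent to the corner modulo $S$ can be joined using at most $1+C\ell^dS^{1-d}\le C'aS$ blocks, where $C$ and $C'$ depend only on $d$. Each of the $a$ contours can be joined to one of them by at most $S$ blocks. Traversing a spanning tree of the resulting connected set shows that $T$ is $C_2|T|$-short, for an integer $C_2\ge7^d$ that depends only on $d$.

There are at most $3^{dk}2^{k+1}$ sets that are $k$-short. By Lemmas \ref{peierls} and \ref{chain}, the $\PP_g$-probability of failure is therefore at most
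\[
\sum_{b\ge\ell^{4d/7}/C_2}(C_3\delta e^{C_1C_2h})^b,
\]
where $C_3$ depends only on $d$. Take $\delta:=e^{-2}/C_3$, choose $r$ by Lemma \ref{rare}, and put $h_0:=1/(C_1C_2)$.
\end{proof}

\begin{lmm}\label{weak}
Property \eqref{twophase} holds for $h\le h_0$.
\end{lmm}
\begin{proof}
Let $\ep\in(0,1)$, and suppose that the event of Lemma \ref{few} occurs. Every contour $\gamma$ then has at most $\ell^{4d/7}=o(\ell^{d-1})$ blocks. By the isoperimetric inequality in $B$, a set containing at most half of the blocks and having $b$ boundary edges has size at most $Cb^{d/(d-1)}$. Hence $B\setminus\gamma$ has a component $O_\gamma$ containing more than half of the blocks, and the connected set $\bar\gamma:=B\setminus O_\gamma$ satisfies $|\bar\gamma|\le C|\gamma|^{3/2}$. The set $O_\gamma$ meets $\partial B$. Otherwise $\gamma$ would meet each of the at least $\ell^{d-1}/2$ lines parallel to the first axis that pass through $O_\gamma$.

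Let $O:=\bigcap_\gamma O_\gamma$. Its blocks are good. By the properties of the functions $f^i_\gamma$, we have $s^\pm=\pm1$ on $O$, and $s^0$ is constant on $O$. Choose $j\in\{+,-\}$ with $s^0=s^j$ on $O$. An active cluster of $(\sigma^0,\sigma^j)$ that meets $Q(O\setminus\partial B)$ then has diameter less than $2r$.

We claim that if $\bar\gamma$ is maximal under inclusion, then every block $u\notin\bar\gamma$ adjacent to $\bar\gamma$ lies in $O$. Such a block is adjacent to $\gamma$, so it belongs to no contour. If $u\in\bar\gamma'$ for another contour $\gamma'$, then $\gamma\cup\{u\}$ lies in a component of $B\setminus\gamma'$ other than $O_{\gamma'}$. The connected set $O_{\gamma'}\cup\gamma'$ then avoids $\gamma$, and being large it lies in $O_\gamma$. So $\bar\gamma$ is strictly contained in $\bar\gamma'$, a contradiction.

Summing over dyadic ranges of $|\gamma|$, we see that the sets $\bar\gamma$ with $|\gamma|\ge S$ cover at most $C\ell^dS^{-1/4}$ blocks. Fix $S$ so that their cells contain at most $\ep N/2$ sites. Any other site lies in $Q(O)$, or in $Q(\bar\gamma)$ for a maximal $\bar\gamma$ with $|\gamma|<S$. If the site is far enough from $\partial V_n$, the claim shows that its active cluster, if it has one, meets $Q(O\setminus\partial B)$ or stays inside $Q(\bar\gamma)$. Thus there is $S'$, independent of $n$, such that all but $\ep N$ of the sites where $\sigma^0\ne\sigma^j$ lie in active clusters that avoid $\partial V_n$ and have at most $S'$ sites.

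Write $M^i$ for the sum of the spins of $\sigma^i$. For each fixed $j$, the swapping property and Hoeffding's inequality show that the clusters just described contribute at most $\ep N$ in absolute value to $M^0-M^j$, outside an event of $\PP_g$-probability $2e^{-cN}$. Therefore, with probability tending to one,
\begin{equation}\label{close}
\PP_g\bigl(|M^0-M^+|>3\ep N,\ |M^0-M^-|>3\ep N\bigr)\le\exp(-cN^{4/7}).
\end{equation}

By monotonicity and the ergodic theorem, $\EE_g(M^+)\ge\sum_{x\in V_n}m_x^+\ge(m_*-\ep/2)N$ with probability tending to one. Since $M^+\le N$, this gives $\PP_g(M^+>(m_*-\ep)N)\ge\ep/4$. The same holds for $-M^-$. The three configurations are independent, so \eqref{close} yields
\[
\avg{\one\{|M|\le(m_*-4\ep)N\}}\le16\ep^{-2}\exp(-cN^{4/7})
\]
with probability tending to one. Unless the left side is identically zero, its logarithm is $2h$-Lipschitz in each $g_x$. By \eqref{conc}, after decreasing $c$, the probability of failure is at most $C\exp(-cN^{1/7})$.
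\end{proof}

We now turn \eqref{twophase} into information on the overlap. Given an integer $K$, divide $V_n$ into {\it tiles}, namely $\lfloor n/K\rfloor^d$ cubes of side $K$ and the remaining single sites. Let $a^\pm_x$ be the mean of $\sigma_x$ in the RFIM on the tile containing $x$, with $\pm$ boundary condition. By monotonicity in the volume,
\begin{equation}\label{tiles}
\lim_{K\to\infty}\limsup_{n\to\infty}\frac1N\sum_x\ee|a^\pm_x-m^\pm_x|=0.
\end{equation}
Different tiles are independent. Hence, given $\ep>0$ and $K$ large, Hoeffding's inequality shows that for typical disorder the numbers $\sum_xa_x^\pm/N$, $a^\pm\cdot a^\pm/N$ and $a^+\cdot a^-/N$ are within $\ep/4$ of $\pm m_*$, $q$ and $q_0$ respectively.

\begin{lmm}\label{two}
Suppose that \eqref{twophase} holds, in any dimension. Let $\ep>0$ and let $K$ be large enough. For typical disorder, all $z\in[-1,1]^{V_n}$ satisfy
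\begin{equation}\label{linear}
\avg{\one\{\pm M\ge0,\ |z\cdot(\sigma-a^\pm)|>\ep N\}}\le\exp(-cN^{4/7}).
\end{equation}
Moreover, for typical disorder and outside an event of Gibbs probability $\exp(-cN^{4/7})$, the overlap is within $\ep$ of $q$ if $M(\sigma^1)M(\sigma^2)\ge0$, and within $\ep$ of $q_0$ otherwise.
\end{lmm}
\begin{proof}
By FKG, the Gibbs measure is stochastically dominated by the product of the plus measures of the tiles. The vectors $1+z$ and $1-z$ are nonnegative. So by Hoeffding's inequality, $(1\pm z)\cdot(\sigma-a^+)\le\ep N/2$ for both signs, outside an event of Gibbs probability $2e^{-cN}$. If in addition $M\ge(m_*-\ep/4)N$, then $\sum_x(\sigma_x-a^+_x)\ge-\ep N/2$, and therefore $|z\cdot(\sigma-a^+)|\le\ep N$. With \eqref{twophase}, this proves \eqref{linear} for the plus sign. The minus sign is symmetric.

For the second assertion, apply \eqref{linear} with $\ep/3$ to the two terms of
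\[
NR_{1,2}-a^i\cdot a^j=\sigma^2\cdot(\sigma^1-a^i)+a^i\cdot(\sigma^2-a^j),\qquad i,j\in\{+,-\}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
As in \cite{ch15}, FKG gives $\avg{R_{1,2}^2}-\avg{R_{1,2}}^2\le2F''(0)/N^2$. The mean of this is at most $2/(h\sqrt N)$ by Lemma \ref{susc}. Lemmas \ref{parts} and \ref{cover} bound the integral of $\var(\avg{R_{1,2}})$, and (a) follows. Part (b) is Lemma \ref{quenched}.

In (c), property \eqref{twophase} holds trivially when $m_*=0$, and by Lemma \ref{weak} in the other case. The event $M(\sigma^1)M(\sigma^2)\ge0$ has Gibbs probability at least $1/2$. So for typical disorder, Lemma \ref{two} gives $|R_{1,2}-q|\le\ep$ with Gibbs probability at least $1/2-o(1)$. By Lemma \ref{quenched} with $t=1$, outside a set of disorders of probability $C/\sqrt N$, we also have $|R_{1,2}-\avg{R_{1,2}}|\le\ep$ with Gibbs probability at least $1-1/e$. For large $n$ these two events intersect. Thus $\pp(|\avg{R_{1,2}}-q|>2\ep)\le C/\sqrt N$. Since $\ep$ is arbitrary, Lemma \ref{quenched} now gives \eqref{rate}.
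\end{proof}

The last lemma is a local limit theorem for the difference between the free energies of the two phases. Let $w_\pm:=\avg{\one\{\pm M>0\}}$ and $X:=\log(w_+/w_-)$. Then $X$ is an odd function of $g$, and $\nabla X=h(b^+-b^-)$, where $b^\pm$ now denotes the conditional Gibbs mean of $\sigma$ given $\pm M>0$. If \eqref{twophase} holds and $m_*>0$, then by \eqref{conc}, typical disorder satisfies
\begin{equation}\label{weights}
|X|\le N^{5/9},\qquad w_++w_-\ge1-\exp(-cN^{4/7}).
\end{equation}
Note that $5/9<4/7$.

\begin{lmm}\label{local}
Suppose that the disorder is Gaussian, \eqref{twophase} holds and $m_*>0$. Then $v>0$ and $X/\sqrt N$ converges in law to $vZ$. If $\Phi_n$ are Lipschitz functions with $0\le\Phi_n'\le1$ and $\sup_y\bigl|y\Phi_n(y)-|y|\bigr|=o(\sqrt N)$, then
\[
\lim_{n\to\infty}\sqrt N\,\ee\,\Phi_n'(X)=\frac1v\sqrt{\frac2\pi}.
\]
\end{lmm}
\begin{proof}
The Hermite expansion gives $\ee(\Delta(g)\Delta(g^\theta))\ge(\ee\Delta)^2=4m_*^2$, so $v>0$. We use the Gaussian covariance identity in the manner of \cite{ch09}. Since $\ee X=0$, it says that for every Lipschitz function $\Phi$,
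\begin{equation}\label{stein}
\ee(X\Phi(X))=\ee(\Phi'(X)\Theta),\qquad\Theta:=\int_0^1\nabla X(g)\cdot\nabla X(g^\theta)\,d\theta.
\end{equation}
The integrand is at most $4h^2N$ in absolute value.

By \eqref{weights}, the event in \eqref{linear} has conditional Gibbs probability $o(1)$ given $\pm M>0$. Taking $z$ to be the vector of signs of $b^\pm-a^\pm$, we get $\sum_x|b^\pm_x-a^\pm_x|\le2\ep N$ for typical disorder. The same holds for $g^\theta$. Next, by \eqref{tiles} and Hoeffding's inequality, if $K$ is large then
\[
\bigl|N^{-1}(a^+-a^-)(g)\cdot(a^+-a^-)(g^\theta)-\ee(\Delta(g)\Delta(g^\theta))\bigr|\le\ep
\]
outside an event of probability $O(1/N)$, uniformly in $\theta$. So the integrand in \eqref{stein} is within $17h^2\ep N$ of $h^2N\,\ee(\Delta(g)\Delta(g^\theta))$ outside an event of probability $O(1/N)$. Integrating over $\theta$ and renaming $\ep$, we find that for every $\ep>0$,
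\begin{equation}\label{kernel}
\ee(|\Theta-v^2N|-\ep N)^+=O(1).
\end{equation}

In particular $\Theta/N\to v^2$ in $L^1$. By \eqref{stein}, the characteristic function $\chi_n$ of $X/\sqrt N$ satisfies $\chi_n'(y)=-v^2y\chi_n(y)+o(1)$ locally uniformly. This proves the convergence in law. As $\ee(X^2)\le4h^2N$, we also get $\ee|X|/\sqrt N\to v\sqrt{2/\pi}$. Finally, \eqref{stein} and \eqref{kernel} give
\[
\bigl|\ee|X|-v^2N\,\ee\,\Phi_n'(X)\bigr|\le\ep N\,\ee\,\Phi_n'(X)+o(\sqrt N).
\]
Divide by $\sqrt N$, let $n\to\infty$, and then let $\ep\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
By \cite[Theorem 1.1]{dlx}, $m_*>0$ for all sufficiently small $h$. Decrease the number $h_0$ of Lemma \ref{few} accordingly. Then \eqref{rate} holds by Theorem \ref{general}(c), Lemmas \ref{two} and \ref{local} apply, and $q-q_0=\frac12\ee(\Delta^2)>0$.

Let $\Phi(y):=\tanh(y/2)$. Then $\Phi'(X)=2w_+w_-/(w_++w_-)^2$, and this lies between $\frac12e^{-|X|}$ and $2e^{-|X|}$. The magnetizations of two replicas have opposite signs with Gibbs probability $2w_+w_-$. Therefore, by Lemma \ref{two} and \eqref{weights}, typical disorder satisfies
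\[
W_n(\ep)=\Phi'(X)+O(\exp(-cN^{4/7})),\qquad\log(1/W_n(\ep))=|X|+O(1).
\]
Part (a) follows from the convergence in law in Lemma \ref{local}. For (b), apply that lemma to $\Phi_n(y):=\max\{-1,\min\{1,y/t\}\}$ with $t=t_n\pm C$, noting that $\ee\,\Phi_n'(X)=\pp(|X|<t)/t$.

For (c), fix $\delta>0$. By the continuity of $\varphi$, Lemma \ref{two} and \eqref{weights}, typical disorder satisfies
\[
|\avg{\varphi(R_{1,2})}-\varphi(q_0)\Phi'(X)|\le\delta\Phi'(X)+C\exp(-cN^{4/7}).
\]
The remaining disorders contribute $O(1/N)$ to the expectation. Lemma \ref{local} with $\Phi_n=\Phi$ gives $\sqrt N\,\ee\,\Phi'(X)\to\sqrt{2/\pi}/v$, and letting $\delta\to0$ proves (c).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ads} M.~Aizenman, H.~Duminil-Copin and V.~Sidoravicius (2015). Random currents and continuity of Ising model's spontaneous magnetization. {\it Comm. Math. Phys.} {\bf 334}.

\bibitem{aw} M.~Aizenman and J.~Wehr (1990). Rounding effects of quenched randomness on first-order phase transitions. {\it Comm. Math. Phys.} {\bf 130}.

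\bibitem{bcm} J.~Barbier, C.~L.~Chan and N.~Macris (2019). Concentration of multi-overlaps for random ferromagnetic spin models. arXiv:1901.06521.

\bibitem{bodineau} T.~Bodineau (2005). Slab percolation for the Ising model. {\it Probab. Theory Related Fields} {\bf 132}.

\bibitem{bk} J.~Bricmont and A.~Kupiainen (1988). Phase transition in the 3d random field Ising model. {\it Comm. Math. Phys.} {\bf 116}.

\bibitem{ch09} S.~Chatterjee (2009). Fluctuations of eigenvalues and second order Poincar\'e inequalities. {\it Probab. Theory Related Fields} {\bf 143}.

\bibitem{ch15} S.~Chatterjee (2015). Absence of replica symmetry breaking in the random field Ising model. {\it Comm. Math. Phys.} {\bf 337}. arXiv:1404.7178.

\bibitem{ch19} S.~Chatterjee (2017). Central limit theorem for the free energy of the random field Ising model. arXiv:1710.09013.

\bibitem{ch23} S.~Chatterjee (2023). Features of a spin glass in the random field Ising model. arXiv:2307.07634.

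\bibitem{cmr} L.~Chayes, J.~Machta and O.~Redner (1998). Graphical representations for Ising systems in external fields. {\it J. Stat. Phys.} {\bf 93}.

\bibitem{cp} W.-K.~Chen and D.~Panchenko (2014). Some examples of quenched self-averaging in models with Gaussian disorder. arXiv:1409.2133.

\bibitem{dlx} J.~Ding, Y.~Liu and A.~Xia (2024). Long range order for three-dimensional random field Ising model throughout the entire low temperature regime. {\it Invent. Math.} {\bf 238}. arXiv:2209.13998.

\bibitem{dss} J.~Ding, J.~Song and R.~Sun (2023). A new correlation inequality for Ising models with external fields. {\it Probab. Theory Related Fields} {\bf 186}. arXiv:2107.09243.

\bibitem{dz} J.~Ding and Z.~Zhuang (2024). Long range order for random field Ising and Potts models. {\it Comm. Pure Appl. Math.} {\bf 77}.

\bibitem{dgr} H.~Duminil-Copin, S.~Goswami and A.~Raoufi (2020). Exponential decay of truncated correlations for the Ising model in any dimension for all but the critical temperature. {\it Comm. Math. Phys.} {\bf 374}. arXiv:1808.00439.

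\bibitem{ffs} D.~S.~Fisher, J.~Fr\"ohlich and T.~Spencer (1984). The Ising model in a random magnetic field. {\it J. Stat. Phys.} {\bf 34}.

\bibitem{im} Y.~Imry and S.-K.~Ma (1975). Random-field instability of the ordered state of continuous symmetry. {\it Phys. Rev. Lett.} {\bf 35}.

\bibitem{is} C.~Itoi and Y.~Sakamoto (2026). Self-averaging of replica overlaps in the random field Edwards--Anderson model. arXiv:2606.18752.

\bibitem{iu} C.~Itoi and Y.~Utsunomiya (2019). Absence of replica symmetry breaking in disordered FKG-Ising models under uniform field. arXiv:1910.03776.

\bibitem{krz} F.~Krzakala, F.~Ricci-Tersenghi and L.~Zdeborov\'a (2010). Elusive spin-glass phase in the random field Ising model. {\it Phys. Rev. Lett.} {\bf 104}.

\bibitem{kulske} C.~K\"ulske (1997). Metastates in disordered mean-field models: random field and Hopfield models. {\it J. Stat. Phys.} {\bf 88}.

\bibitem{newman} C.~M.~Newman (1980). Normal fluctuations and the FKG inequalities. {\it Comm. Math. Phys.} {\bf 74}.

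\bibitem{pisztora} A.~Pisztora (1996). Surface order large deviations for Ising, Potts and percolation models. {\it Probab. Theory Related Fields} {\bf 104}.

\bibitem{rv} J.~Roldan and R.~Vila (2018). Absence of replica symmetry breaking in finite fifth moment random field Ising model. arXiv:1811.07003.

\end{thebibliography}

\end{document}
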